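\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\m}{\text{\maltese}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\hC}{\widehat{\mathbb{C}}}

\title{A finite-dimensional proof of the limit theorem for the\\ empirical multilinear copula process for count data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
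The multilinear copula of a vector of counts has constant density on each cell of a grid determined by the margins. Genest, Ne\v{s}lehov\'a and R\'emillard (\emph{Bernoulli} \textbf{20} (2014) 1344--1371) showed that the associated empirical process converges weakly on every compact set that avoids the grid. This note proves their theorem in full generality from Taylor's formula and the multivariate central limit theorem. On such a compact set, with probability tending to one, the estimator is a fixed smooth function of finitely many sample proportions, so no empirical process theory is needed. The proof also shows that the linearization error is $O_P(n^{-1/2})$, and it applies unchanged to other sampling schemes.
\end{abstract}

\section{Introduction}\label{sec1}

The point of this note is that, for count data, the limit theorem for the empirical multilinear copula is a statement about finitely many sample proportions. As such, it follows from the ordinary delta method.

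The reason can be seen in a two-way contingency table, built from $n$ observations of a pair $(X,Y)$ of counts. Fix a row $k$ and a column $\ell$. Collapse the table to a $3\times3$ table by recording only whether $X$ is below, at or above $k$, and whether $Y$ is below, at or above $\ell$. Let $f_{ab}$ be the relative frequencies in the collapsed table, with row and column totals $f_{a+}$ and $f_{+b}$. The empirical multilinear copula is then given by
\[
\widehat C_n^{\m}(u,v)=f_{11}+s f_{21}+t f_{12}+st f_{22},
\qquad s=\frac{u-f_{1+}}{f_{2+}},\qquad t=\frac{v-f_{+1}}{f_{+2}},
\]
on the rectangle where $0<s,t<1$. This rectangle is random, but it converges to its population analogue. On a compact subset of the latter, one rational formula in the $f_{ab}$ is therefore valid for all large $n$, and it only remains to differentiate it.

The role of the multilinear copula $C^{\m}$ in describing dependence between discrete variables was studied by Genest and Ne\v{s}lehov\'a \cite{GN07} and Ne\v{s}lehov\'a \cite{N07}. The weak limit of
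\begin{equation}\label{eq:process}
\hC_n^{\m}=\sqrt n\,\bigl(\widehat C_n^{\m}-C^{\m}\bigr)
\end{equation}
for count data in any dimension was found by Genest, Ne\v{s}lehov\'a and R\'emillard \cite[Theorem~3.1]{GNR14}. Their proof takes four propositions and four lemmas. It applies Donsker's theorem to an auxiliary process with known margins, inverts the interpolated empirical margins, and controls the resulting random change of argument by asymptotic equicontinuity. The same authors \cite{GNR17} later treated arbitrary margins, under a smoothness condition that always holds in the discrete case. That wider result, cited here from its abstract, is not reproved below.

The proof given here needs none of the steps just listed. Its method is classical. The delta method was applied to measures of association in cross-classifications by Goodman and Kruskal \cite{GK63}. Its functional version is a standard route to the empirical copula process for continuous data; see Fermanian, Radulovi\'c and Wegkamp \cite{FRW04} and B\"ucher and Volgushev \cite{BV13}. For finite supports, Geenens, Kojadinovic and Martini \cite{GKM25} prove the asymptotic normality of a different discrete copula, also defined as a function of the table of frequencies. The contribution of this note is to observe that the finite-dimensional method yields the whole functional theorem of \cite{GNR14}, infinite supports included. I am not aware of an earlier proof along these lines.

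Section~\ref{sec2} recalls the multilinear copula and Section~\ref{sec3} states the theorem. The complete proof is in Section~\ref{sec4}. Section~\ref{sec5} recovers the companion results of \cite{GNR14} on the whole unit cube; these are proved in the Appendix and play no part in the main proof. Section~\ref{sec6} concludes.

\section{The multilinear extension copula}\label{sec2}

Let $X=(X_1,\ldots,X_d)$ take values in $\N^d$, where $\N=\{0,1,\ldots\}$, and let $H$ be its distribution function, with margins $F_1,\ldots,F_d$. The support may be infinite, and $\Delta F_j(m)=F_j(m)-F_j(m-1)$ may vanish for some $m$. Strictly increasing transformations of counts are covered too, because relabeling the values changes none of the copulas below.

Put $\Nb=\{-1,0,1,\ldots,\infty\}$ and $F(x)=(F_1(x_1),\ldots,F_d(x_d))$ for $x\in\Nb^d$. For any function $g$ on $\Nb^d$, write $g_j(m)=g(\infty,\ldots,\infty,m,\infty,\ldots,\infty)$, with $m$ in position $j$. In particular, $H_j=F_j$. The \emph{cells} of $H$ are the disjoint, possibly empty, open boxes
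\[
\cO_k=\prod_{j=1}^d\bigl(F_j(k_j-1),F_j(k_j)\bigr),\qquad k\in\N^d,
\]
and their union is denoted by $\cO$. A point $u$ in the closure of a non-empty cell $\cO_k$ has \emph{local coordinates} $t=(t_1,\ldots,t_d)\in[0,1]^d$ given by $t_j=\{u_j-F_j(k_j-1)\}/\Delta F_j(k_j)$.

\begin{defn}\label{def21}
The multilinear extension copula $C^{\m}=C_H^{\m}$ of $H$ is the distribution function of the law that spreads the mass $\Pr(X=k)$ uniformly over $\cO_k$, for every $k\in\N^d$.
\end{defn}

Equivalently, $C^{\m}$ is the distribution function of the vector $V$ with components
\begin{equation}\label{eq:V}
V_j=F_j(X_j-1)+U_j\,\Delta F_j(X_j),
\end{equation}
where $U_1,\ldots,U_d$ are uniform on $(0,1)$ and independent of each other and of $X$. This is the distributional transform; see R\"uschendorf \cite{R09}.

For $k\in\N^d$ and $t\in\mathbb R^d$, the interpolants of a function $g$ on $\Nb^d$ and of its margins are
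\begin{align*}
L_k(g,t)&=\sum_{S\subseteq\{1,\ldots,d\}} g(k_S)\prod_{j\in S}t_j\prod_{j\notin S}(1-t_j),\\
L_{kj}(g,t)&=(1-t_j)\,g_j(k_j-1)+t_j\,g_j(k_j),
\end{align*}
where the $j$th entry of $k_S$ is $k_j$ if $j\in S$ and $k_j-1$ otherwise. The following description of $C^{\m}$ is well known (see, e.g., \cite[Section~2]{GNR14}); a proof is included for completeness.

\begin{prop}\label{prop21}
One has $C^{\m}\circ F=H$ on $\Nb^d$. If $u$ lies in the closure of a non-empty cell $\cO_k$ and has local coordinates $t$, then $C^{\m}(u)=L_k(H,t)$.
\end{prop}

\begin{proof}
Almost surely, $F_j(X_j-1)<V_j<F_j(X_j)$, so that $V_j\le F_j(m)$ if and only if $X_j\le m$. This gives the first claim. Given $X$, the $V_j$ are independent, and $\Pr(V_j\le u_j\mid X)$ equals $1$ if $X_j<k_j$, $t_j$ if $X_j=k_j$, and $0$ if $X_j>k_j$. Hence
\[
C^{\m}(u)=\mathrm E\prod_{j=1}^d\bigl\{(1-t_j)\I(X_j\le k_j-1)+t_j\I(X_j\le k_j)\bigr\}=L_k(H,t).\qedhere
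\]
\end{proof}

The empirical distribution function $H_n$ of a random sample of size $n$ from $H$ is again a distribution function on $\N^d$. The empirical multilinear copula is $\widehat C_n^{\m}=C^{\m}_{H_n}$.

\section{The empirical multilinear copula process}\label{sec3}

Let $\cC(K)$ be the space of continuous real functions on a compact set $K$, with the uniform norm $\|\cdot\|_K$, and let $\rightsquigarrow$ denote weak convergence. By Proposition~\ref{prop21}, $C^{\m}$ is a polynomial on each cell, so its partial derivatives $\dot C^{\m}_1,\ldots,\dot C^{\m}_d$ exist and are continuous on $\cO$. Let $\mathbb B$ be a $C^{\m}$-Brownian bridge, i.e., a centered Gaussian process on $[0,1]^d$ with covariance $C^{\m}(u\wedge v)-C^{\m}(u)C^{\m}(v)$, the minimum being taken componentwise. Write $u^{(j)}=(1,\ldots,1,u_j,1,\ldots,1)$.

\begin{defn}\label{def31}
For a function $b$ on $[0,1]^d$, let $\fM_H(b)$ be its multilinear interpolant on the grid $F(\Nb^d)$. That is, $\fM_H(b)$ agrees with $b$ on the grid and, for each $j$, it is affine in $u_j$ between consecutive points of $F_j(\Nb)$.
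\end{defn}

Thus, if $u$ lies in the closure of a non-empty cell $\cO_k$ and has local coordinates $t$, then
\begin{equation}\label{eq:M}
\fM_H(b)(u)=L_k(b\circ F,t),\qquad \fM_H(b)\bigl(u^{(j)}\bigr)=L_{kj}(b\circ F,t).
\end{equation}

\begin{thm}[Genest, Ne\v{s}lehov\'a and R\'emillard \cite{GNR14}]\label{thm31}
Put $\mathbb C^{\m}=\fM_H(\mathbb B)$ and
\begin{equation}\label{eq:limit}
\hC^{\m}(u)=\mathbb C^{\m}(u)-\sum_{j=1}^d\dot C_j^{\m}(u)\,\mathbb C^{\m}\bigl(u^{(j)}\bigr),\qquad u\in\cO .
\end{equation}
For every compact set $K\subset\cO$, one has $\hC_n^{\m}\rightsquigarrow\hC^{\m}$ in $\cC(K)$ as $n\to\infty$.
\end{thm}

\section{Proof of Theorem \ref{thm31}}\label{sec4}

The proof consists of a deterministic Taylor expansion of the map $H\mapsto C_H^{\m}$, followed by the central limit theorem.

Fix a compact set $K\subset\cO$. As the cells are open and disjoint, $K$ meets only finitely many of them, and each $K\cap\cO_k$ is compact. Let $\Lambda\subset\Nb^d$ be the finite set of points at which $L_k$ and $L_{k1},\ldots,L_{kd}$ evaluate their first argument, for these finitely many $k$. Write $|g|_\Lambda=\max_{x\in\Lambda}|g(x)|$. Define a linear map $\fL\colon\mathbb R^\Lambda\to\cC(K)$ by setting, for $u\in K\cap\cO_k$ with local coordinates $t$,
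\[
\fL(g)(u)=L_k(g,t)-\sum_{j=1}^d\dot C_j^{\m}(u)\,L_{kj}(g,t).
\]
This map is continuous because its domain is finite-dimensional.

\begin{prop}\label{prop41}
There are constants $\varepsilon,M>0$ such that every distribution function $G$ on $\N^d$ with $|G-H|_\Lambda\le\varepsilon$ satisfies
\[
\bigl\|C_G^{\m}-C^{\m}-\fL(G-H)\bigr\|_K\le M\,|G-H|_\Lambda^2 .
\]
\end{prop}

\begin{proof}
By compactness, there is $\varepsilon>0$ such that $F_j(k_j-1)+\varepsilon<u_j<F_j(k_j)-\varepsilon$ for all $j$, all $k$ and all $u\in K\cap\cO_k$. Fix one of the finitely many cells $\cO_k$ that meet $K$, and let $u\in K\cap\cO_k$. For every $G$ in the ball $B=\{G\in\mathbb R^\Lambda:|G-H|_\Lambda\le\varepsilon\}$, one then has
\begin{equation}\label{eq:cell}
G_j(k_j-1)<u_j<G_j(k_j),\qquad j\in\{1,\ldots,d\}.
\end{equation}
When $G$ is a distribution function, this says that $u$ lies in the cell of $G$ with the same index $k$. Proposition~\ref{prop21}, applied to $G$, then gives $C_G^{\m}(u)=\Phi(G,u)$, where
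\[
\Phi(G,u)=L_k\{G,\tau(G,u)\},\qquad
\tau_j(G,u)=\frac{u_j-G_j(k_j-1)}{G_j(k_j)-G_j(k_j-1)} .
\]
The function $\Phi$ is rational, and by \eqref{eq:cell} its denominators do not vanish on the compact set $B\times(K\cap\cO_k)$. Its second derivatives are thus bounded on this set. By Taylor's formula, it suffices to check that the differential of $\Phi(\cdot,u)$ at $H$ is $g\mapsto\fL(g)(u)$.

Let $t=\tau(H,u)$, the vector of local coordinates of $u$. By the quotient rule, the derivative of $\tau_j(H+sg,u)$ at $s=0$ is $-L_{kj}(g,t)/\Delta F_j(k_j)$. As $L_k$ is linear in its first argument, the chain rule yields
\[
\frac{\mathrm d}{\mathrm ds}\,\Phi(H+sg,u)\Big|_{s=0}
=L_k(g,t)-\sum_{j=1}^d\frac{\partial L_k(H,t)/\partial t_j}{\Delta F_j(k_j)}\,L_{kj}(g,t).
\]
The fraction equals $\dot C_j^{\m}(u)$ by Proposition~\ref{prop21}, so the right-hand side is $\fL(g)(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm31}]
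Let $\mathbb H_n=\sqrt n\,(H_n-H)$. The indicators $\I(X\le x)$, $x\in\Lambda$, have covariances $H(x\wedge y)-H(x)H(y)$. So do the variables $\mathbb B\{F(x)\}$, because $C^{\m}\circ F=H$ and $F(x)\wedge F(y)=F(x\wedge y)$. By the multivariate central limit theorem, $\mathbb H_n\rightsquigarrow\mathbb B\circ F$ in $\mathbb R^\Lambda$.

In particular, the event $\{|H_n-H|_\Lambda\le\varepsilon\}$ has probability tending to $1$. On this event, Proposition~\ref{prop41} with $G=H_n$ gives
\begin{equation}\label{eq:rate}
\bigl\|\hC_n^{\m}-\fL(\mathbb H_n)\bigr\|_K\le M\,|\mathbb H_n|_\Lambda^2/\sqrt n=O_P(n^{-1/2}).
\end{equation}
By the continuity of $\fL$ and Slutsky's lemma, $\hC_n^{\m}\rightsquigarrow\fL(\mathbb B\circ F)$ in $\cC(K)$. Finally, \eqref{eq:M} shows that $\fL(\mathbb B\circ F)=\hC^{\m}$ on $K$.
\end{proof}

\begin{rem}\label{rem41}
Random sampling was used only to obtain the limit of $\mathbb H_n$ on $\Lambda$. Let $G_n$ be any random distribution functions on $\N^d$ such that, for some $r_n\to\infty$, the finite-dimensional distributions of $r_n(G_n-H)$ converge to those of a process $\mathbb G$ on $\Nb^d$. The same argument gives $r_n(C^{\m}_{G_n}-C^{\m})\rightsquigarrow\fL(\mathbb G)$ in $\cC(K)$, with no tightness assumption. This covers, for example, any stationary count series whose empirical distribution function obeys a finite-dimensional central limit theorem.
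\end{rem}

\section{Complements}\label{sec5}

The applications in \cite{GNR14} use two further facts, which concern the whole unit cube. Both have short direct proofs, given in the Appendix. Here $\|\cdot\|$ is the supremum over the full domain of a function.

The first fact is used, together with Theorem~\ref{thm31}, in the study of Kendall's tau and Spearman's rho. It contains the tightness and consistency statements of \cite[Remark~4.1 and Corollary~4.1]{GNR14}.

\begin{prop}\label{prop51}
Almost surely, $\|\hC_n^{\m}\|\le(d+1)\|\mathbb H_n\|$. Consequently, $\|\hC_n^{\m}\|=O_P(1)$.
\end{prop}

The second fact, which is \cite[Corollary~3.1]{GNR14}, is used for testing independence. Let $\Pi(u)=u_1\cdots u_d$. When $C^{\m}=\Pi$, formula \eqref{eq:limit} makes sense on all of $[0,1]^d$.

\begin{prop}\label{prop52}
If $C^{\m}=\Pi$, then $\hC_n^{\m}\rightsquigarrow\hC^{\m}$ in $\cC([0,1]^d)$ as $n\to\infty$.
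\end{prop}

\section{Conclusion}\label{sec6}

Away from the grid, the multilinear copula of a count distribution depends smoothly on finitely many probabilities, and Theorem~\ref{thm31} is the delta method for this dependence. The two terms of the limit \eqref{eq:limit} come from the chain rule. The first accounts for the change in the values being interpolated, and the second for the displacement of the cell. The argument does rely on discreteness. For continuous margins no finite set $\Lambda$ is available, and the reader is referred to Segers \cite{S12} and to \cite{GNR17}.

\appendix
\section{Proofs from Section \ref{sec5}}

Apply \eqref{eq:V} to each observation, with independent uniform variables, to obtain a random sample from $C^{\m}$. Let $B_n$ be its empirical distribution function, and put $\mathbb B_n=\sqrt n\,(B_n-C^{\m})$ and $\mathbb C_n=\fM_H(\mathbb B_n)$, as in \cite{GNR14}. The proof of Proposition~\ref{prop21} shows that $\mathbb B_n\circ F=\mathbb H_n$ almost surely. As interpolation takes convex combinations, $\|\mathbb C_n\|\le\|\mathbb H_n\|\le\|\mathbb B_n\|$. One result from empirical process theory is needed here, namely Donsker's theorem for multivariate distribution functions \cite{VW96}: $\mathbb B_n\rightsquigarrow\mathbb B$ in the space $\ell^\infty([0,1]^d)$ of bounded functions with the uniform norm.

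The next lemma is the usual decomposition of an empirical copula process (compare \cite{S12} and \cite[Eq.~(4.1)]{GNR14}), written without inverse functions.

\begin{lem}\label{lemA1}
Almost surely, for every $v\in[0,1]^d$ there is $u\in[0,1]^d$ such that
\[
\sqrt n\,(v_j-u_j)=\mathbb C_n\bigl(u^{(j)}\bigr)\quad\text{for all } j,\qquad
\hC_n^{\m}(v)=\mathbb C_n(u)-\sqrt n\,\bigl\{C^{\m}(v)-C^{\m}(u)\bigr\}.
\]
\end{lem}

\begin{proof}
The point $v$ lies in the closure of a non-empty cell of $H_n$, say with index $k$ and local coordinates $t$. Each $k_j$ is an observed value of $X_j$, so $\cO_k$ is non-empty, outside a null set that does not depend on $v$. Let $u$ be the point of the closure of $\cO_k$ with the same local coordinates $t$. Then $v_j=L_{kj}(H_n,t)$ and $u_j=L_{kj}(H,t)$. Moreover, $\widehat C_n^{\m}(v)=L_k(H_n,t)$ and $C^{\m}(u)=L_k(H,t)$ by Proposition~\ref{prop21}. Subtract and use \eqref{eq:M}.
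\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop51}]
Because $C^{\m}$ has uniform margins, $|C^{\m}(v)-C^{\m}(u)|\le\sum_j|v_j-u_j|$. Lemma~\ref{lemA1} thus gives $\|\hC_n^{\m}\|\le(d+1)\|\mathbb C_n\|\le(d+1)\|\mathbb H_n\|$. Finally, $\|\mathbb H_n\|\le\|\mathbb B_n\|=O_P(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop52}]
Let $\mathbb Z_n(u)=\mathbb C_n(u)-\sum_j\dot\Pi_j(u)\,\mathbb C_n(u^{(j)})$. This is the image of $\mathbb B_n$ under a bounded linear operator, so $\mathbb Z_n\rightsquigarrow\hC^{\m}$ in $\ell^\infty([0,1]^d)$. The operator $\fM_H$ fixes $\Pi$, and it maps $\I(V\le\cdot)$ to the distribution function of the uniform law on the cell containing $V$. Hence $\mathbb Z_n$ has continuous paths. The convergence therefore takes place in the closed subspace $\cC([0,1]^d)$, where the sequence $\mathbb Z_n$ is then tight.

Put $\delta_n=\|\mathbb B_n\|/\sqrt n=O_P(n^{-1/2})$. For $u$ and $v$ as in Lemma~\ref{lemA1}, one has $\max_j|v_j-u_j|\le\delta_n$. The second partial derivatives of $\Pi$ lie in $[0,1]$, so Taylor's formula at $u$ gives $|\hC_n^{\m}(v)-\mathbb Z_n(u)|\le d^2\sqrt n\,\delta_n^2$. Thus
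\[
\bigl\|\hC_n^{\m}-\mathbb Z_n\bigr\|\le d^2\sqrt n\,\delta_n^2+\sup\bigl\{|\mathbb Z_n(u)-\mathbb Z_n(v)|:\max\nolimits_j|u_j-v_j|\le\delta_n\bigr\}.
\]
The first term is $O_P(n^{-1/2})$. The second tends to $0$ in probability, by tightness and the Arzel\`a--Ascoli theorem. Slutsky's lemma completes the proof.
\end{proof}

\end{document}
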